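\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}

\title[Classifying hidden invariances]{Classifying the hidden invariances of homogeneous last passage percolation and directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

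\begin{document}

\begin{abstract}
We ask when two families of endpoints have the same joint law of passage values in i.i.d.\ exponential or geometric last passage percolation, or in the i.i.d.\ log-gamma polymer. We give an explicit geometric condition that is sufficient in all three models, and that covers strictly more maps than Dauvergne's hidden invariance theorem. For endpoints in general position, we show that the condition is also necessary in the exponential model. This solves Dauvergne's classification problem for such families. The converse holds in the other two models for all but countably many parameter values, and for every value if multi-point partition functions are included.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=\{M_x:x\in\Z^2\}$ be an i.i.d.\ array. A \textbf{box} is a product $u=I_u\times J_u$ of finite intervals of integers. We write $u=[u^-,u^+]$, where $u^-$ and $u^+$ are its lower left and upper right corners. A $u$-path is an up-right path from $u^-$ to $u^+$. Set
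$$
Z(u)=\bigoplus_{u\text{-paths }\pi}\ \bigotimes_{x\in\pi}M_x .
$$
We consider three \textbf{integrable models}. In exponential and geometric last passage percolation, $(\oplus,\otimes)=(\max,+)$, and the weights are exponential with mean one or geometric with parameter $q$. In the log-gamma polymer, $(\oplus,\otimes)=(+,\times)$, and the weights are inverse-gamma with parameter $\theta$.

We also use multi-point values. If $k$ is at most the shorter side length of $u$, a \textbf{$k$-fold $u$-path} is a union of $k$ disjoint paths from $u^-+(i-1,0)$ to $u^+-(k-i,0)$, $1\le i\le k$. Let $\mathbf k$ be a finitely supported function from a set of boxes $S$ to $\Z_{\ge0}$. Then $Z(\mathbf k)$ is the $\oplus$-sum, possibly empty, of the weights of all choices of pairwise disjoint $\mathbf k(u)$-fold $u$-paths, $u\in S$. A bijection $g:S\to T$ between sets of boxes is an \textbf{invariance} if
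$$
(Z(u))_{u\in S}\eqd(Z(g(u)))_{u\in S},
$$
and a \textbf{strong invariance} if $(Z(\mathbf k))_{\mathbf k}\eqd(Z(\mathbf k\circ g^{-1}))_{\mathbf k}$.

Borodin, Gorin and Wheeler \cite{BGW} discovered that integrable models have invariances which are not symmetries of the lattice. The main theorem of Dauvergne \cite[Theorem 4.2]{D} says that in the three models above, every map in a certain class $\F$ is a strong invariance. This class is defined recursively, by closing the lattice symmetries under several operations. Problem 6.1 of \cite{D} asks for all invariances of the i.i.d.\ models, and the discussion there asks whether they all lie in $\F$.

We replace $\F$ by a larger, explicitly described class, and prove that for boxes in general position nothing further can be added.

\subsection{Some notation and definitions}

A \textbf{motion} is a map $x\mapsto\pm x+c$ of $\Z^2$. A \textbf{symmetry} is a motion, possibly composed with the transposition $R(x_1,x_2)=(x_2,x_1)$. We write $\rho_u$ for the half-turn that preserves the box $u$. Points of $\Z^2$ are ordered coordinatewise.

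Write $u\preceq v$ if $I_u\supseteq I_v$ and $J_u\subseteq J_v$. This partial order is the horizontal crossing relation of \cite{D}. Two boxes \textbf{cross} if they are comparable. They are \textbf{locked} if they meet but do not cross. The \textbf{components} of a set of boxes are those of its intersection graph. Note that boxes which meet pairwise have a common point.

Suppose that $v$ meets $u$, and that $w$ crosses $u$ and misses $v$. If $u\prec w$, then $w$ lies to the left or to the right of $v$. If $w\prec u$, then $w$ lies above or below $v$. We call this the \textbf{side} of $v$ on which $w$ lies.

\begin{definition}
A bijection $g:S\to T$ is an \textbf{admissible shift} if there are motions $g_u$, $u\in S$, with $g_u(u)=g(u)$, and the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item Both $g$ and $g^{-1}$ preserve disjointness and the order $\preceq$.
\item If $u,v$ are locked, then $g_u=g_v$.
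\item If $u,v$ are locked, and $w\in S$ crosses $u$ and misses $v$, then $w$ and $g_u^{-1}(g(w))$ lie on the same side of $v$.
\end{enumerate}
A bijection $g$ is \textbf{admissible} if $g$ and $g^{-1}$ preserve disjointness, and on each component of $S$ either $g$ or $R\circ g$ is an admissible shift.
\end{definition}

Informally, locked boxes move as a rigid body. A crossing box may slide, but it may not jump over a box that is locked to the one it crosses.

\subsection{Main results}

\begin{theorem}\label{T:suff}
In each integrable model, every admissible bijection is a strong invariance.
\end{theorem}

This strictly contains the main theorem of \cite{D}.

\begin{prop}\label{P:F}
Every map in $\F$ is admissible. There is an admissible map on five boxes that is not in $\F$.
\end{prop}

Our principal result is the converse. The \textbf{margins} of a box $w\subseteq u$ are
$$
\al=(l,d)=w^--u^-,\qquad \be=(r,t)=u^+-w^+ .
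$$
We call $w$ a \textbf{strip} of $u$ if $l=r=0$ or $d=t=0$, and a \textbf{patch} otherwise. A patch is \textbf{off-centre} if the three numbers $l-r$, $d-t$, $0$ are distinct.

\begin{definition}
A set of boxes $S$ is \textbf{generic} if for all $u,v\in S$ that meet, including $u=v$, the box $u\cap v$ is not a square, and is a strip or an off-centre patch of $u$. A single point counts as a square.
\end{definition}

For a given number of boxes, genericity fails only on finitely many hyperplanes in the corner coordinates. Nothing is assumed below about $T$ or about the form of $g$.

\begin{theorem}\label{T:class}
Let $S$ be generic, and let $g:S\to T$ be any bijection onto a set of boxes. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $g$ is admissible.
\item $g$ is an invariance of exponential last passage percolation.
\item $g$ is a strong invariance of some integrable model, for some value of its parameter.
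\item The restriction of $g$ to every set of at most three boxes is admissible.
\end{enumerate}
In (b), the exponential model may be replaced by the geometric model with any transcendental $q$. It may also be replaced by the log-gamma polymer with any $\theta$ outside a countable set that does not depend on $g$.
\end{theorem}

Thus, for generic families, equality of all three-point laws in the exponential model forces equality of the full joint laws, with multi-point values, in all three models. Some hypothesis on $S$ is needed, see Example \ref{E:corner}. We do not classify the invariances of non-generic families.

\subsection{Related work}

Galashin \cite{G} derived shift invariance for the coloured stochastic six-vertex model from a flip symmetry. He also gave a necessary and sufficient condition for equality of joint laws in that model, for endpoints on the boundary of a skew domain, in terms of the row and column parameters. Zhang \cite{Z} proved a multi-time shift invariance for the coloured TASEP. Half-space invariances are due to He \cite{He} and Lou \cite{Lou}. Invariance under permutations of row and column parameters is developed in \cite{BEMSS,EK}.

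In an i.i.d.\ model there are no row or column parameters to record where a box sits. The geometry must therefore be read off from a single law, and this is the main difficulty in Theorem \ref{T:class}. We read it from the singularities of the joint Laplace transform. One step uses the standard factorization of residues of exponential integrals over cones; see for example \cite{BV,P}.

The probabilistic input for Theorem \ref{T:suff} is the decoupling argument of \cite{D}. The new step is to apply it to boxes that are glued together abstractly. This lets us pass from $S$ to $T$ through configurations that need not fit in the plane.

\subsection{Organization of the paper}

Section \ref{S:block} recalls the decoupling property. Theorem \ref{T:suff} is proved in Section \ref{S:suff}, and Theorem \ref{T:class} in Section \ref{S:conv}. Section \ref{S:conc} discusses what remains open. Proposition \ref{P:F} is proved in the appendix.

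\section{Decoupling}\label{S:block}

For a box $b$, let $\mathsf H_b(M)$ be the collection of all partition functions of tuples of disjoint paths with prescribed starting points on the left side of $b$ and prescribed end points on its right side. Define $\mathsf V_b(M)$ in the same way from the bottom and top sides. Let $\mathsf D_b(M)$ be the collection of partition functions of $k$-fold $b$-paths.

The following is our only integrable input. It rests on the RSK and geometric RSK correspondences, see \cite{J,NY,COSZ}.

\begin{theorem}[{\cite[Theorem 2.2 and Proposition 3.2]{D}}]\label{T:dec}
In each integrable model, $\mathsf H_b(M)$ and $\mathsf V_b(M)$ are conditionally independent given $\mathsf D_b(M)$.
\end{theorem}

We use two elementary facts, see \cite[Section 2.1 and Proposition 3.1]{D}. First, staggering the endpoints vertically instead of horizontally gives the same $k$-fold $u$-paths, viewed as sets of points. In particular, symmetries map $k$-fold paths to $k$-fold paths. Second, suppose that every path in a partition function either misses $b$ or traverses it from its left side to its right side. Cutting the paths at the boundary of $b$ expresses the partition function in terms of $\mathsf H_b(M)$ and the weights outside $b$. The same holds vertically with $\mathsf V_b(M)$.

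The next lemma is a form of the column transpositions in \cite[Section 4.1]{D}.

\begin{lemma}\label{L:block}
Let $b=A\times B$, and let $b_i=A_i\times B$ be disjoint boxes in $b$. Let $h_i$ be motions such that the boxes $h_i(b_i)$ are again disjoint and contained in $b$. Then
$$
\big(\mathsf H_b(M),(\mathsf V_{b_i}(M\circ h_i))_i\big)\eqd\big(\mathsf H_b(M),(\mathsf V_{b_i}(M))_i\big).
$$
\end{lemma}

\begin{proof}
For any box $c$, we have $M\circ\rho_c\eqd M$ and $\mathsf D_c(M\circ\rho_c)=\mathsf D_c(M)$. Also, $\mathsf V_c(M\circ\rho_c)$ is a relabelling of $\mathsf V_c(M)$. Theorem \ref{T:dec} therefore gives
\begin{equation}\label{E:flip}
(\mathsf H_c(M),\mathsf V_c(M\circ\rho_c))\eqd(\mathsf H_c(M),\mathsf V_c(M)).
\end{equation}
After adding single columns, we may assume that the $b_i$ tile $b$. A choice of $(h_i)$ is then a signed permutation of the tiles. Let $c$ be a union of consecutive tiles $h_i(b_i)$. Since $\mathsf H_b$ is a function of $\mathsf H_c$ and the weights outside $c$, \eqref{E:flip} shows that the law is unchanged when $h_i$ is replaced by $\rho_ch_i$ for these tiles. Such reversals generate all signed permutations.
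\end{proof}

\section{Admissible maps are invariances}\label{S:suff}

Different components use independent weights, $R$ is a strong invariance, and restrictions of admissible maps are admissible. It is therefore enough to treat an admissible shift $g$ on a finite set $S$. In this section, relations between members of $S$ always refer to their original positions.

\subsection{Atlases}

\begin{definition}\label{D:atlas}
An \textbf{atlas} assigns a motion $\ga_{uv}$ to each ordered pair $u,v\in S$ that meet, including $u=v$, so that:
\begin{enumerate}[label=(\roman*)]
\item $\ga_{uv}\ga_{vw}=\ga_{uw}$ whenever $u,v,w$ meet pairwise;
\item if $v,w$ both meet $u$, then $\ga_{uv}v$ and $\ga_{uw}w$ are disjoint if and only if $v$ and $w$ are, and $\ga_{uv}v\preceq\ga_{uw}w$ if and only if $v\preceq w$;
\item $\ga_{uv}=\id$ if $u,v$ are locked;
\item if $u,v$ are locked, and $w$ crosses $u$ and misses $v$, then $w$ and $\ga_{uw}w$ lie on the same side of $v$.
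\end{enumerate}
\end{definition}

Think of $\ga_{uv}v$ as the position of $v$ as seen from $u$. Take disjoint copies of the boxes, and identify $x\in u$ with $y\in v$ when $u,v$ meet and $x=\ga_{uv}y$. By (i) and (ii) this is an equivalence relation. We call its classes \textbf{cells}. Give the cells i.i.d.\ weights, and define $Z(\mathbf k)$ as before, where disjointness means that no cell is used twice. The \textbf{law} of the atlas is the joint law of these values.

The choice $\ga_{uv}=\id$ is an atlas whose law is that of $S$. By (A1)--(A3), the choice $\ga'_{uv}=g_u^{-1}g_v$ is an atlas whose law is that of $T$. So it suffices to show that all atlases have the same law.

A pair $u\prec v$ is a \textbf{covering pair} if no box of $S$ lies strictly between $u$ and $v$ in the order. Given atlases $\ga$ and $\ga'$, call a covering pair \textbf{bad} if $\ga_{uv}$ and $\ga'_{uv}$ act differently on the first coordinate.

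\begin{prop}\label{P:move}
If there is a bad pair, then $\ga$ can be replaced by an atlas $\tilde\ga$ with the same law and fewer bad pairs. If each $\ga_{uv}$ has the same sign as $\ga'_{uv}$, then each $\tilde\ga_{uv}$ differs from $\ga_{uv}$ by a horizontal translation.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:suff}]
Apply Proposition \ref{P:move} until no bad pair remains. By (i) and (iii), an atlas is determined by its covering pairs. Hence every $\ga_{uv}$ now acts like $\ga'_{uv}$ on the first coordinate, and in particular has the same sign. Next apply the proposition repeatedly with the coordinates exchanged. These steps change the motions only by vertical translations, so they end with $\ga=\ga'$.
\end{proof}

\subsection{Proof of Proposition \ref{P:move}}

Let $u_0\prec v_0$ be a bad pair. We look for a block to which Lemma \ref{L:block} applies.

\medskip
\noindent\textbf{Step 1: the horizontal boxes.}
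Let $C$ be the set of boxes that can be reached from $u_0$ by a sequence of locked pairs within $\{u:u\prec v_0\}$. Put
$$
U=\{m\in S:m\preceq u\text{ for some }u\in C\},\qquad B=\bigcup_{u\in C}J_u .
$$
The set $B$ is an interval. Let $O$ be the set of boxes outside $C$ that are locked with a member of $C$. Let $V^*$ be the set of boxes $v$ with $u\prec v$ for all $u\in C$. For $v\in V^*$, the motion $\ga_v:=\ga_{uv}$ does not depend on $u\in C$, by (i) and (iii).

Call the maximal intervals of $\bigcap_{u\in C}I_u\setminus\bigcup_{y\in O}I_y$ \emph{gaps}. No $v\in V^*$ satisfies $v\preceq y$ with $y\in O$, since $y$ would then cross all of $C$. So each $v\in V^*$ is of at least one of three types.
\begin{enumerate}[label=(\arabic*)]
\item $v$ is locked with some $y\in O$. Then $\ga_v=\id$ in every atlas, by (i) and (iii).
\item $y\prec v$ for some $y\in O$. Then in every atlas the columns of $\ga_vv$ lie in $I_y$, and so miss all gaps.
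\item $v$ misses all of $O$. Then the columns of $\ga_vv$ lie in one gap. By (iv), this gap is the same in every atlas.
\end{enumerate}
The box $v_0$ is not of type (1), because the pair is bad. It is not of type (2), because $y$ would then belong to $C$. Let $A^*$ be the gap of $v_0$. Let $V'$ be the set of $v\in V^*$ for which $\ga_vv$ has a column in $A^*$. By the list above, $V'$ does not depend on the atlas.

We claim that
\begin{equation}\label{E:claim}
\text{if $y$ meets some $u\in C$ and $\ga_{uy}y$ has a column in $A^*$, then $y\in U\cup V'$.}
\end{equation}
Suppose $y\notin U$. If $y$ were locked with $u$, then $y\in O$ and $\ga_{uy}y=y$ would have no column in $A^*$. So $u\prec y$. If $u'\in C$ is locked with $u$, then $\ga_{uy}y$ meets $u'$ in the given column. Hence $y$ meets $u'$ and $\ga_{u'y}=\ga_{uy}$, and the argument applies to $u'$. Continuing through $C$ proves \eqref{E:claim}.

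\medskip
\noindent\textbf{Step 2: the vertical boxes.}
Two members of $V'$ meet exactly when they share a column. Let $V_1,V_2,\dots$ be the components of $V'$, and let $A_i$ be the set of columns of the boxes $\ga_vv$, $v\in V_i$. These sets are disjoint intervals, and $A_i$ is already covered by the $\preceq$-minimal members of $V_i$.

If $v,v'\in V_i$ meet, then any minimal members below them also meet, and so are equal or locked. Hence all minimal members of $V_i$ have the same motion $\ga_v$, which we denote by $\ga_i$. Define $\ga_i'$ and $A_i'$ in the same way from $\ga'$. Then $\ga_i'\ga_i^{-1}$ carries the columns $A_i$ to the columns $A_i'$.

Call $V_i$ \emph{fixed} if one of its minimal members is of type (1). In that case $\ga_i=\ga_i'=\id$, and the interval $A_i=A_i'$ meets both $A^*$ and its complement. Removing these intervals from $A^*$ therefore leaves an interval $A$. If $V_i$ is not fixed, its minimal members are of type (3), so $A_i,A_i'\subseteq A$.

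Let $V$ be the union of the components that are not fixed. The box $v_0$ is minimal in $V'$, since it covers $u_0$. As the pair is bad, $v_0\in V$.

\medskip
\noindent\textbf{Step 3: the block.}
For $m\in U$, put $\ga_m=\ga_{v_0}\ga_{v_0m}$. This is the identity when $m\in C$. For all $y,y'\in U\cup V$ that meet,
\begin{equation}\label{E:plane}
\ga_{yy'}=\ga_y^{-1}\ga_{y'} .
\end{equation}
To see this, use (i) with third box $v_0$ if $y,y'\in U$, and with third box $u_0$ if $y,y'\in V$. If $y\in U$ and $y'\in V$, use a box $u\in C$ with $y\preceq u$.

We may therefore draw each $y\in U\cup V$ in one plane, at position $\ga_yy$. The box $b=A\times B$ is covered by the members of $C$, so its points represent distinct cells. We have $\ga_mm\preceq b\preceq\ga_vv$ for $m\in U$ and $v\in V$. By \eqref{E:claim} and the definition of $A$,
\begin{equation}\label{E:private}
\text{no box outside $U\cup V$ contains a cell of $b$.}
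\end{equation}

\medskip
\noindent\textbf{Step 4: the new atlas.}
For $V_i\subseteq V$, let $h_i$ be the motion that preserves $\Z\times B$ and acts like $\ga_i'\ga_i^{-1}$ on the first coordinate. It maps $b_i=A_i\times B$ to $A_i'\times B$. Define $\tilde\ga$ by replacing $\ga_v$ with $h_i\ga_v$ in \eqref{E:plane} for all $v\in V_i$. Only the motions between $U$ and $V$ change.

We check Definition \ref{D:atlas}. Property (iii) is clear. Suppose that three boxes meet pairwise and include a member of $U$ and a member of $V$. Then they share a cell of $b$, so all three lie in $U\cup V$. This gives (i).

For (ii), the relations within $U\cup V$ are unchanged, because the $A_i'$ are disjoint subintervals of $A$. Now let $y\notin U\cup V$. As seen from a box of $U$ that it meets, $y$ avoids the columns of $b$, by \eqref{E:private}. The boxes of $V$ only move within these columns. As seen from a box of $V$ that it meets, $y$ avoids the rows of $b$, and the boxes of $U$ only move within these rows. In both cases the moving boxes stay disjoint from $y$ and on the same side of it. This gives (ii). It also gives (iv): when $\ga_{uw}$ changes, a box that is locked with $u$ and misses $w$ lies outside $U\cup V$.

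A covering pair in $U\times V$ consists of a box $u\in C$ and a minimal member $v$ of some $V_i$. For this pair $\tilde\ga_{uv}=h_i\ga_i$, so it is not bad for $\tilde\ga$. This applies to $(u_0,v_0)$, so the number of bad pairs drops. If all signs agree, then each $h_i$ is a horizontal translation.

\medskip
\noindent\textbf{Step 5: the law.}
The two atlases have the same cells outside $b$. Write $M$ for the weights on $b$. If $\mathbf k$ is nonzero on both $U$ and $V$, then $Z(\mathbf k)$ is an empty sum in both atlases, since a horizontal and a vertical traversal of $b$ must meet.

If $\mathbf k$ vanishes on $V$, then in both atlases $Z(\mathbf k)$ is the same function of the outside weights and $\mathsf H_b(M)$. Here we stagger the endpoints of the boxes in $U$ vertically. If $\mathbf k$ vanishes on $U$, then for $\ga$ it is a function of the outside weights and $(\mathsf V_{b_i}(M))_i$. For $\tilde\ga$ it is the same function of the outside weights and $(\mathsf V_{b_i}(M\circ h_i))_i$. Lemma \ref{L:block} completes the proof. \qed

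\section{Recovering the geometry from the law}\label{S:conv}

Until Section \ref{SS:proof}, the model is exponential last passage percolation. Write $M(\pi)=\sum_{x\in\pi}M_x$, and let $\len(w)$ be the number of points in a $w$-path. For $\al=(l,d)$, put $|\al|=l+d$ and $N(\al)=\binom{l+d}{l}$.

For boxes $w\subseteq u$, define
$$
X_u^w=Z([u^-,w^-])+Z([w^+,u^+])-M_{w^-}-M_{w^+}.
$$
This variable depends on the weights in $D_u^w=([u^-,w^-]\cup[w^+,u^+])\setminus w$. We call the two parts of this set its lower and upper \textbf{halves}.

\subsection{Singularities of the Laplace transform}

\begin{lemma}\label{L:size}
Let $X=\max_{\pi\in\Pi}M(\pi)$ and $X'=\max_{\pi'\in\Pi'}M(\pi')$, where $\Pi,\Pi'$ are finite collections of finite sets. The law of $(X,X')$ determines $|\bigcup\Pi\cap\bigcup\Pi'|$ and $\max|\pi\cap\pi'|$. In particular, the law of $(Z(u),Z(v))$ determines whether $u\cap v$ is empty, and determines $u\cap v$ up to a symmetry.
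\end{lemma}

\begin{proof}
As $\ep\downarrow0$, we have $\p(X,X'\le\ep)\asymp\ep^n$ with $n=|\bigcup\Pi\cup\bigcup\Pi'|$, and similarly for $X$ and $X'$ alone. As $s\uparrow1/2$,
$$
\E e^{s(X+X')}\asymp\sum_{\pi,\pi'}\E e^{s(M(\pi)+M(\pi'))}\asymp(1-2s)^{-\max|\pi\cap\pi'|}.
$$
Finally, a box $w$ is determined up to a symmetry by $|w|$ and $\len(w)$.
\end{proof}

\begin{lemma}\label{L:heavy}
\begin{enumerate}[label=(\roman*)]
\item The law of $(Z(u),Z(v),Z(v'))$ determines the rational function
$$
P_{u;v,v'}(y,y')=\sum_{u\text{-paths }\pi}\ \prod_{x\in\pi}\big(1-y\mathbf 1_{x\in v}-y'\mathbf 1_{x\in v'}\big)^{-1}.
$$
\item Let $w=u\cap v\ne\emptyset$ and $0<s<1$. Let $\Phi$ be a bounded function of finitely many weights outside $v$. Then
$$
\lim_{\ep\downarrow0}\ep^{\len(w)}\E\big[\Phi e^{sZ(u)+(1-s-\ep)Z(v)}\big]=N(w^+-w^-)\,\E\big[\Phi e^{sX_u^w}\big]\,\E e^{(1-s)X_v^w}.
$$
\end{enumerate}
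\end{lemma}

\begin{proof}
For (i), we show that $P_{u;v,v'}(y,y')$ is the limit of
$$
\ep^{\len(u)}\E e^{(1-\ep)Z(u)+\ep yZ(v)+\ep y'Z(v')},\qquad y,y'\le0.
$$
Split the expectation according to the $u$-geodesic $\pi$. The factor $e^{(1-\ep)Z(u)}$ changes the exponential rate on $\pi$ from $1$ to $\ep$. Substitute $M_x=m_x/\ep$ for $x\in\pi$. For fixed positive $m$ and fixed other weights, $\pi$ is the geodesic once $\ep$ is small. Moreover $\ep Z(v)\to m(\pi\cap v)$, and similarly for $v'$. Dominated convergence gives the limit.

For (ii), split according to the two geodesics $\pi,\pi'$. The rate becomes $\ep$ on $\pi\cap\pi'$, and is at least $\min(s,1-s)$ elsewhere. So only pairs for which $\pi\cap\pi'$ is a $w$-path $\sigma$ contribute to the limit. Make the same substitution on $\sigma$. For small $\ep$ both geodesics contain $\sigma$, so $Z(u)=M(\sigma)+X_u^w$ and $Z(v)=M(\sigma)+X_v^w$. Now use dominated convergence. The expectation factors because $D_u^w$ misses $v$.
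\end{proof}

If $w$ has margins $\al,\be$ in $u$, then $\E e^{sX_u^w}=\Psi_\al(s)\Psi_\be(s)$, where
$$
\Psi_\al(s)=(1-s)\E e^{sZ([0,\al])}.
$$
For $\al=(l,d)$, put $k_\al=1+\min(l,d)$.

\begin{lemma}\label{L:poles}
The function $\Psi_\al$ is rational, and has no zero or pole in $(k_\al,\infty)$. If $k_\al\ge2$, it has a pole of order exactly $k_\al|l-d|+1$ at $k_\al$.
\end{lemma}

\begin{proof}
Write $k=k_\al$ and $n=k+|l-d|$. The variable $Z([0,\al])$ is the time taken by the corner growth process \cite{Ro} to fill $k$ rows of length $n$. A Young diagram $\lambda$ with $c(\lambda)$ addable squares waits an exponential time of rate $c(\lambda)$, and then gains one of them chosen uniformly. Hence
$$
\E e^{sZ([0,\al])}=\sum_{\emptyset=\lambda^0\subset\dots\subset\lambda^{kn}}\ \prod_{i<kn}\frac1{c(\lambda^i)-s},
$$
where the sum is over sequences that add one square at a time. Since $c\le k$, all terms have the same sign for $s>k$, and nothing cancels. We have $c(\lambda)=k$ exactly when $n>\lambda_1>\dots>\lambda_k\ge0$. The longest chain of such diagrams has $k(n-k)+1$ members.
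\end{proof}

\subsection{Two boxes}

The next result needs no genericity.

\begin{prop}\label{P:pair}
Suppose that $(Z(u),Z(v))\eqd(Z(\bar u),Z(\bar v))$ and $w=u\cap v\neq\emptyset$. Put $\bar w=\bar u\cap\bar v$. Then some symmetry takes $\bar u$ to $u$ and takes $\bar w$ to a translate of $w$. If $w$ is a patch of $u$, the symmetry can be chosen to take $\bar w$ to $w$.
\end{prop}

\begin{proof}
By Lemma \ref{L:size} we may assume that $w$ and $\bar w$ both have width $a$ and height $b$. Let $\al=(l,d),\be=(r,t)$ and $\bar\al,\bar\be$ be their margins. We list quantities that agree in the two configurations. Since $u$ and $\bar u$ are congruent, these include
\begin{equation}\label{E:inv1}
|\al|+|\be|\qquad\text{and}\qquad|(a-b)+(l-d)+(r-t)|.
\end{equation}
By Lemma \ref{L:heavy}(i), they include the number $n_j$ of $u$-paths with exactly $\len(w)-j$ points in $w$. From $n_0$ we get $N(\al)N(\be)$. If $a\ne b$, we also get
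\begin{equation}\label{E:inv2}
(a+b-2)\frac{n_1}{n_0}=(b-1)\Big(\frac l{d+1}+\frac r{t+1}\Big)+(a-1)\Big(\frac d{l+1}+\frac t{r+1}\Big).
\end{equation}
For example, the paths that enter $w$ from the left at $w^-+(0,1)$ and leave at $w^+$ number $n_0\frac l{d+1}\frac{b-1}{a+b-2}$. The other three terms are analogous.

Finally, Lemma \ref{L:heavy}(ii) gives the rational function $\Psi_\al(s)\Psi_\be(s)\E e^{(1-s)X_v^w}$. Its last factor is finite and positive for $s\ge1$. So the poles of $\Psi_\al\Psi_\be$ in $(1,\infty)$ agree, with their orders. By Lemma \ref{L:poles}, so does $k=\max(k_\al,k_\be)$.

\medskip
\noindent\textbf{Case 1: $k=1$.} Here $ld=rt=0$. If $a\ne b$, then \eqref{E:inv2} equals $(b-1)(l+r)+(a-1)(d+t)$. Together with $|\al|+|\be|$, this determines $l+r$ and $d+t$. If $a=b$, then \eqref{E:inv1} determines these two sums up to an application of $R$. If one sum vanishes, then $w$ is a strip and we are done. Otherwise both pairs of margins equal $\{(l+r,0),(0,d+t)\}$, so the configurations differ by a motion.

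\medskip
\noindent\textbf{Case 2: $k\ge2$.} The order of the pole at $k$ is congruent to $1$ modulo $k$ if $k_\al\ne k_\be$, and to $2$ if $k_\al=k_\be$. So we can tell these situations apart.

If, say, $k_\al>k_\be$, the order determines $\al$ up to transposition. Then $|\be|$ and $N(\be)$ determine $\be$ up to transposition. If $k_\al=k_\be$, we know $|\al|+|\be|$ and $\binom{|\al|}{k-1}\binom{|\be|}{k-1}$. These determine $\{|\al|,|\be|\}$, because $n\mapsto\binom n{k-1}$ is strictly log-concave for $n\ge k-1$. In either situation, after a half-turn if necessary,
$$
\bar\al\in\{\al,R\al\},\qquad\bar\be\in\{\be,R\be\}.
$$
If $a=b$, then \eqref{E:inv1} shows that $(\bar\al,\bar\be)$ equals $(\al,\be)$ or $(R\al,R\be)$, and we are done.

Let $a\ne b$. Transposing $\al$ changes \eqref{E:inv2} by $(a-b)\psi(\al)$, where
$$
\psi(l,d)=(l-d)\Big(1-\frac l{l+1}\cdot\frac d{d+1}\Big),
$$
and likewise for $\be$. So it is impossible that exactly one margin changes. If both change, then \eqref{E:inv1} gives $l-d=t-r\ne0$, and \eqref{E:inv2} gives $\psi(l,d)=\psi(t,r)$. The function $\psi$ is strictly monotone along each line $l-d=\text{const}\ne0$. Hence $\al=R\be$ and $(\bar\al,\bar\be)=(\be,\al)$. The configurations then differ by a half-turn.
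\end{proof}

\subsection{Three boxes}

Proposition \ref{P:pair} locates each patch up to a symmetry. We must show that different patches use the same one. Throughout this subsection, $v$ and $v'$ meet $u$, and we write
$$
w=u\cap v,\quad X=X_u^w,\quad Y=X_v^w,\quad D=D_u^w,\quad\rho=\rho_u .
$$
The margins of $w$ in $u$ are $\al=(l,d)$ and $\be=(r,t)$. Primes denote the same objects for $v'$. Thus $\rho w'$ has margins $\be',\al'$.

\begin{lemma}\label{L:side}
Let $w$ be an off-centre patch, and let $w'$ be a strip of given width and height that misses $w$. Then $P_{u;v,v'}$ determines on which side of $w$ the strip lies.
\end{lemma}

\begin{proof}
As $w,w'$ are disjoint, $P_{u;v,v'}$ counts $u$-paths according to $(|\pi\cap w|,|\pi\cap w'|)$. Say that $w'$ has full height and width $a'$. Among paths through $w^-$ and $w^+$, the maximum of $|\pi\cap w'|$ is $a'+d$ if $w'$ is on the left, and $a'+t$ if it is on the right. These differ. The other direction uses $l\ne r$.
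\end{proof}

\begin{lemma}\label{L:cross}
Let $w,w'$ be off-centre patches with $w\preceq w'$ and $w\preceq\rho w'$. Then $P_{u;v,v'}\ne P_{u;v,\rho v'}$.
\end{lemma}

\begin{proof}
Let $z=w\cap w'$. Multiply $P_{u;v,v'}$ by $(1-y-y')^{\len(z)}$, and set $(y,y')=(1-x,x)$. The result is
\begin{equation}\label{E:G}
G(x)=\sum_{\pi\ni z^-,z^+}x^{-|\pi\cap w\setminus z|}(1-x)^{-|\pi\cap w'\setminus z|}.
\end{equation}
This sum factors over the parts of $\pi$ before, inside and after $z$. The first part runs from $u^-$ to $z^-=u^-+(l',d)$. Once it meets $\Gamma=(w\cup w')\cap[u^-,z^-]$, it must go straight to $z^-$.

Consider a random walk from $u^-$ that steps right with probability $x$ and up otherwise. The first factor of $G$, multiplied by $x^{l'}(1-x)^d$, is the probability that this walk hits $\Gamma$. That probability is $1-f_\al-\tilde f_{\al'}$. Here $f_{(l,d)}$ is the probability of $d+1$ up steps before $l$ right steps, and $\tilde f_{(l',d')}$ is the probability of $l'+1$ right steps before $d'$ up steps. Treating the last factor in the same way gives
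$$
G=N(z^+-z^-)\,x^{-l'-r'}(1-x)^{-d-t}(1-f_\al-\tilde f_{\al'})(1-f_\be-\tilde f_{\be'}).
$$
Replacing $v'$ by $\rho v'$ exchanges $\al'$ and $\be'$. This changes the product of the last two factors by $(f_\al-f_\be)(\tilde f_{\al'}-\tilde f_{\be'})$. Now $1-f_\al$ vanishes to order exactly $l$ at $x=0$, and $1-\tilde f_{\al'}$ vanishes to order exactly $d'$ at $x=1$. Since $l\ne r$ and $d'\ne t'$, the change is not zero.
\end{proof}

When one patch lies northwest of the other, a single heavy path need not see both. For this case we use a pole that corresponds to two competing heavy paths.

\begin{lemma}\label{L:residue}
Suppose that $v\cap v'$, $w'\cap D$ and $w\cap D'$ are empty. Then the law of $(Z(u),Z(v),Z(v'))$, together with the laws of $Y$ and $Y'$, determines the law of $(X,X')$.
\end{lemma}

\begin{proof}
Work on the orthant of weight vectors $\omega\ge0$ indexed by $u\cup v\cup v'$. Write $|\omega|$ for the total weight, and put
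$$
H_s(\omega)=|\omega|-s_0Z_\omega(u)-s_1Z_\omega(v)-s_2Z_\omega(v').
$$
Partition the orthant according to the zero set of $\omega$ and the sets of geodesics of the three boxes. The closures of the classes form a polyhedral fan, and $H_s$ is linear on each cone. Subdivide the fan into simplicial cones without adding rays. The joint Laplace transform is the rational function
\begin{equation}\label{E:fan}
L(s)=\int e^{-H_s(\omega)}\,d\omega=\sum_\kappa|\det\kappa|\prod_{\omega\in\kappa}H_s(\omega)^{-1},
\end{equation}
where $\kappa$ runs over the sets of ray generators of the maximal cones. We compute the leading coefficient of $L$ along $h:=2-s_0-s_1-s_2=0$. Call $\omega$ \emph{critical} if $H_s(\omega)$ is a multiple of $h$, that is, if
$$
Z_\omega(u)=Z_\omega(v)=Z_\omega(v')=|\omega|/2 .
$$

\medskip
\noindent\textbf{Step 1: the critical cones.}
Since $v$ and $v'$ are disjoint, a critical $\omega$ is supported on the union of any $v$-geodesic and any $v'$-geodesic. Suppose that it generates a ray and that $\omega_x>0$ for some $x\notin u$. A small change of $\omega_x$ alters neither the zero set nor the geodesics. So $\omega$ is supported at $x$ alone, which contradicts criticality. Critical rays are therefore supported in $w\cup w'$.

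It follows that a cone spanned by critical rays lies in a space
\begin{equation}\label{E:space}
\{\omega\in\R^{\sigma\cup\sigma'}:m=m'\},\qquad m=\omega(\sigma),\quad m'=\omega(\sigma'),
\end{equation}
where $\sigma$ is a $w$-path and $\sigma'$ is a $w'$-path. Its dimension is at most $K=\len(w)+\len(w')-1$.

This dimension is attained. As $w,w'$ are disjoint, all $u$-paths that meet both visit them in the same order, say $w$ first. By hypothesis, such a path contains neither $w^+$ nor $w'^-$. Take $\omega$ in \eqref{E:space} that is positive on $\sigma\cup\sigma'$ and has weights larger than $m/2$ at these two points. Its $u$-geodesics are exactly the paths containing $\sigma$ or $\sigma'$. So the class of $\omega$ is critical and has dimension $K$.

\medskip
\noindent\textbf{Step 2: the leading coefficient.}
By \eqref{E:fan},
$$
h^KL\big|_{h=0}=\sum_\tau c_\tau L_\tau,
$$
where $\tau$ runs over the $K$-dimensional cones spanned by critical rays, and $c_\tau>0$. Here $L_\tau$ is the sum \eqref{E:fan} formed from the maximal cones containing $\tau$, taken modulo the span of $\tau$. These quotient cones tile $\R\times[0,\infty)^{\Omega}$. The first coordinate is $\xi=m-m'$, and $\Omega$ is the set of points outside $\sigma\cup\sigma'$.

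At a generic point of $\tau$, the weight of a $u$-geodesic equals $m$ identically on \eqref{E:space}. So its intersection with $\sigma\cup\sigma'$ is $\sigma$ or $\sigma'$. Near such a point, therefore,
$$
Z(u)=\max(m+X,m'+X'),\qquad Z(v)=m+Y,\qquad Z(v')=m'+Y'.
$$
The pair $(X,X')$, the variable $Y$ and the variable $Y'$ depend on three disjoint subsets of $\Omega$. Put $p=1-s_1$ and $p'=1-s_2$, so that $s_0=p+p'$ when $h=0$. Then $H_s$ induces on the quotient the function
$$
\omega(\Omega)-s_1Y-s_2Y'+p\xi-(p+p')\max(\xi+X,X').
$$
Each term is linear on each quotient cone. We may thus regard $s_1,s_2,p,p'$ as independent variables in $L_\tau$, and specialize afterwards. When all four are negative, $L_\tau$ is a convergent integral. Integrating first in $\xi$ gives
$$
L_\tau=-\Big(\frac1p+\frac1{p'}\Big)\,\E e^{pX+p'X'}\;\E e^{s_1Y}\;\E e^{s_2Y'}.
$$
This identity of rational functions persists at $s_1=1-p$, $s_2=1-p'$. Its right side is nonzero and does not depend on $\tau$. So the given laws determine $\E e^{pX+p'X'}$ up to a constant factor, and the value at $p=p'=0$ fixes the constant.
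\end{proof}

\begin{prop}\label{P:disjoint}
Suppose that none of $u,w,w'$ is a square, that $w,w'$ are off-centre patches, and that $v$ misses both $v'$ and $\rho v'$. Then $(Z(u),Z(v),Z(v'))$ and $(Z(u),Z(v),Z(\rho v'))$ have different laws.
\end{prop}

\begin{proof}
Suppose that the laws agree. Since $\rho$ preserves the law of $M$, this assumption is unaffected by replacing $v$ with $\rho v$, by replacing $v'$ with $\rho v'$, or by exchanging $v$ and $v'$. Lemma \ref{L:heavy}(ii) gives
\begin{equation}\label{E:XZ}
(X,Z(v'))\eqd(X,Z(\rho v')).
\end{equation}
A box that misses $w$ meets at most one half of $D$, and meets it in a box. So Lemma \ref{L:size} shows that
\begin{equation}\label{E:cong}
\text{$w'\cap D$ and $\rho w'\cap D$ are both empty or are congruent boxes.}
\end{equation}

\medskip
\noindent\textbf{Step 1: $w'$ and $\rho w'$ do not meet the same half of $D$.}
By symmetry, suppose that both meet $\tilde u=[w^+,u^+]$. In \eqref{E:XZ}, cancel the independent contribution of the lower half using Laplace transforms, and add the independent weight $M_{w^+}$. This gives $(Z(\tilde u),Z(v'))\eqd(Z(\tilde u),Z(\rho v'))$.

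Let $\delta=w^+-u^-$. This is nonzero, because $w$ is not a single point. With positive parts taken coordinatewise, the margins of $w'\cap\tilde u$ and $\rho w'\cap\tilde u$ in $\tilde u$ are
$$
\big((\al'-\delta)_+,\ \be'\big)\qquad\text{and}\qquad\big((\be'-\delta)_+,\ \al'\big).
$$
Both lower margins are nonzero, as neither box contains $w^+$. Proposition \ref{P:pair} leaves four possibilities, and each is contradictory.
\begin{itemize}
\item Both boxes are strips. Then $\be'_i=(\al'-\delta)_{+,i}=0$ and $\al'_j=0$ for some coordinates $i,j$. If $i=j$, then $w'$ is a strip of $u$. If $i\ne j$, then $(\al'-\delta)_+=0$.
\item The boxes are equal. Then $\al'=\be'$, but $w'$ is off-centre.
\item They differ by a symmetry that exchanges $\tilde u^-$ and $\tilde u^+$. Then $|\al'|=|(\al'-\delta)_+|$ and $|\be'|=|(\be'-\delta)_+|$. So $\al'_i=\be'_i=0$ whenever $\delta_i>0$, and $w'$ is a strip.
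\item $\tilde u$ is a square, and they differ by the reflection fixing $\tilde u^-$ and $\tilde u^+$. Then $\al'=R\be'$ and $(\be'-\delta)_+=(\be'-R\delta)_+\ne0$. So $\delta_1=\delta_2$, and $u$ is a square.
\end{itemize}

\medskip
\noindent\textbf{Step 2: $w'$ and $\rho w'$ miss $D$.}
Otherwise, by \eqref{E:cong} and Step 1, we may assume that $w'$ meets the upper half and $\rho w'$ meets the lower half. That is, $\be'\le\be$ and $\be'\le\al$. Neither $w$ nor $\rho w$ then meets the upper half of $D'$, since it would share the corner $w'^+$. By \eqref{E:cong} and Step 1 with the roles exchanged, both miss $D'$.

Hence $w'\cap[w^+,u^+]$ contains neither $w'^-$ nor $w^+$. It is therefore obtained by shortening $w'$ in exactly one direction. If $w'$ has size $a'\times b'$, then $w'\cap D$ has size
$$
(r-r'+1)\times b'\ \text{ with }r-r'+1<a',\qquad\text{or}\qquad a'\times(t-t'+1)\ \text{ with }t-t'+1<b'.
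$$
The same holds for $\rho w'\cap D$, with $(l,d)$ in place of $(r,t)$. Now \eqref{E:cong} forces $l=r$, $d=t$ or $a'=b'$. All three are excluded.

\medskip
\noindent\textbf{Step 3: the remaining case.}
By Step 2 and its version with the roles exchanged, each of $\al,\be$ is incomparable with each of $\al',\be'$. Since $w$ and $w'$ do not cross, $l-l'$ and $r-r'$ have opposite signs. Likewise, $l-r'$ and $r-l'$ have opposite signs. After using the symmetries noted at the start, we may therefore assume that $l',r'\in(l,r)$. Incomparability then gives $d',t'\in(t,d)$.

By Lemma \ref{L:residue}, the law of $(X,X')$ is unchanged when $w'$ is replaced by $\rho w'$. By Lemma \ref{L:size}, so is the size of the longest chain in $D\cap D'$. This size is $(l+d'+1)+(r'+t+1)$ for $w'$, and $(l+t'+1)+(l'+t+1)$ for $\rho w'$. Hence $l'-r'=d'-t'$, but $w'$ is off-centre.
\end{proof}

\subsection{Proof of Theorem \ref{T:class}}\label{SS:proof}

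By Theorem \ref{T:suff}, (a) implies (b) and (c), and clearly it implies (d). Each of (b) and (d) implies that $g$ preserves all three-point laws in the exponential model. We show that this forces (a).

\medskip
\noindent\textbf{Step 1: pairs.}
By Lemma \ref{L:size}, $g$ and $g^{-1}$ preserve disjointness. Let $u,v\in S$ meet. Neither $u$ nor $u\cap v$ is a square. So by Proposition \ref{P:pair}, $g(u)$ is a translate of $u$ if and only if $g(u)\cap g(v)$ is a translate of $u\cap v$. The same is true of $v$. After restricting to a component, and composing with $R$ if necessary, we may assume that $g$ preserves the widths and heights of all boxes and all pairwise intersections. This gives (A1), since $u\preceq v$ means that $u\cap v$ is as wide as $v$ and as tall as $u$.

Let $u,v$ be locked. We claim that some motion $g_{uv}$ takes $(u,v)$ to $(g(u),g(v))$. If $u\cap v$ is a patch of $u$, this follows from Proposition \ref{P:pair}. Indeed, a patch determines an endpoint of each of $I_v$ and $J_v$, so it determines $v$ among its translates. The same applies if $u\cap v$ is a patch of $v$. Otherwise $u$ and $v$ have equal projections on one axis and non-nested projections on the other. The sizes of $u$, $v$ and $u\cap v$ then determine the pair up to a motion. In all cases $u$ and $v$ have different centres, so $g_{uv}$ is unique.

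\medskip
\noindent\textbf{Step 2: if $u$ is locked with $v$ and with $v'$, then $g_{uv}=g_{uv'}$.}
Suppose not. After composing with a motion, $g$ fixes $u$ and $v$, and takes $v'$ to $\rho v'$, where $\rho=\rho_u$. Use coordinates centred at the centre of $u$.

\emph{Case 1: $v,v'$ are locked.} By Step 1, their centres $c,c'$ satisfy $c+c'=\pm(c-c')$. So $c=0$ or $c'=0$. This is impossible, as locked boxes have different centres.

\emph{Case 2: $v,v'$ are disjoint.} Then $v$ also misses $\rho v'$. If $u\cap v$ and $u\cap v'$ are both patches, Proposition \ref{P:disjoint} gives a contradiction. Otherwise, by symmetry, suppose that $u\cap v'$ is a strip of full height. As $v'$ does not cross $u$, this strip contains one extreme column of $u$, and $u\cap\rho v'$ contains the other. So $u\cap v$ lies between them. It is a patch, because $v$ does not cross $u$. This contradicts Lemmas \ref{L:heavy}(i) and \ref{L:side}.

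\emph{Case 3: $v,v'$ cross.} By transposing, assume that $v\prec v'$. Then also $v\prec\rho v'$. Let $\hat I$ and $\hat J$ be the smallest centred intervals containing $I_{v'}$ and $J_v$, respectively. Then $\hat I\subseteq I_v$ and $\hat J\subseteq J_{v'}$. The box $\hat I\times\hat J$ lies between $v$ and $v'$ in the order, so it does not cross $u$. As it is concentric with $u$, there are two possibilities.

Suppose first that $\hat I\subsetneq I_u$ and $\hat J\subsetneq J_u$. Then $u\cap v$ and $u\cap v'$ are patches of $u$ as in Lemma \ref{L:cross}. This contradicts Lemma \ref{L:heavy}(i).

Suppose instead that $I_u\subsetneq\hat I$ and $J_u\subsetneq\hat J$. Let $(l,d),(r,t)$ be the margins of $z=u\cap v\cap v'$ in $W=v\cap v'$. Then $l,r$ are the left and right margins of the patch $u\cap v'$ of $v'$. Similarly, $d,t$ are the bottom and top margins of the patch $u\cap v$ of $v$. So $l\ne r$ and $d\ne t$.

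Form the function \eqref{E:G} from $P_{v;u,v'}$. Its leading coefficient at $x=1$ counts the $v$-paths through $W^-,z^-,z^+,W^+$. As $W$ has full height in $v$, this number is $N(z^+-z^-)N(l,d)N(r,t)$. Replacing $v'$ by $\rho v'$ exchanges $l$ and $r$, so
$$
N(l,d)/N(l,t)=N(r,d)/N(r,t).
$$
But $n\mapsto N(n,d)/N(n,t)$ is strictly monotone when $d\neq t$. This is a contradiction.

\medskip
\noindent\textbf{Step 3: admissibility.}
Put $g_u=g_{uv}$ for any $v$ locked with $u$. If there is no such $v$, let $g_u$ be the translation taking $u$ to $g(u)$. Then (A2) holds. Let $u,v,w$ be as in (A3). If $u\cap v$ is a patch of $u$, then (A3) follows from Lemmas \ref{L:heavy}(i) and \ref{L:side}. Otherwise $u\cap v$ is a strip at one end of $u$, and only one side is available. This proves (a).

\medskip
\noindent\textbf{Step 4: (c) implies (a).}
Fix $u\in S$. The $\otimes$-product of all weights in $u$ is the value of the $k$-fold $u$-path with the largest possible $k$. We may therefore tilt the two joint laws by the same function of this value and of the corresponding value for $g(u)$, and they remain equal.

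A suitable tilt leaves the weights outside $u$ unchanged, and makes those in $u$ exponential with rate $\ep$, geometric with parameter $e^{-\ep}$, or inverse-gamma with parameter $\ep$. Take logarithms in the polymer case, multiply by $\ep$, and let $\ep\downarrow0$. The weights converge to mean one exponentials in $u$ and to zero elsewhere, and the model converges to last passage percolation. So in the exponential model, with $Z(\emptyset)=0$,
$$
(Z(u\cap v))_{v\in S}\eqd(Z(g(u)\cap g(v)))_{v\in S}\qquad\text{for every }u\in S.
$$
Each use of a joint law in Steps 1--3 drew a conclusion only about intersections with one distinguished box. The results used there apply equally when the other boxes are replaced by these intersections. So Steps 1--3 again give (a).

\medskip
\noindent\textbf{Step 5: other parameters.}
It suffices to show that an invariance $g$ between finite sets, at one of the stated parameter values, is an invariance of the exponential model. In the geometric model, the values of the joint distribution functions are polynomials in $q$ with integer coefficients. Equality at a transcendental $q$ gives equality for all $q$, and we let $q\uparrow1$ after rescaling.

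In the polymer, the characteristic function of $(\log Z(u))_{u\in S}$ at a given point is real-analytic in $\theta>0$. Also, $\theta\log Z$ converges to the exponential model as $\theta\downarrow0$. So if $g$ is not an invariance of the exponential model, it is an invariance of the polymer for at most countably many $\theta$. There are only countably many bijections between finite sets of boxes. \qed

\section{Concluding remarks}\label{S:conc}

Theorem \ref{T:class} is false if genericity is simply dropped.

\begin{example}\label{E:corner}
Let $u=[1,3]\times[1,2]$, $v=[3,5]\times[2,3]$ and $v'=[3,4]\times[2,4]$. Both $v$ and $v'$ meet $u$ only in the point $(3,2)$, and they differ by a symmetry that fixes this point. Conditioning on $M_{(3,2)}$ gives $(Z(u),Z(v))\eqd(Z(u),Z(v'))$ for any i.i.d.\ weights. This map is not admissible, because it transposes only one box of a component.
\end{example}

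Two questions remain before \cite[Problem 6.1]{D} is settled in full.

\begin{problem}
Is every invariance admissible, provided that no two boxes of $S$ meet in exactly one point?
\end{problem}

\begin{problem}
Can the countable sets of exceptional values of $q$ and $\theta$ be removed from the last part of Theorem \ref{T:class}?
\end{problem}

The difficulty in the first problem is that a long chain of symmetric overlaps can carry an orientation from one end to the other, with no triple of boxes recording it.

\section{Appendix: comparison with the class $\F$}

We recall \cite[Definitions 3.4 and 4.1]{D}. In a \emph{Markov triple} $(E,F,G)$, the boxes of $F$ are pairwise disjoint, and they cover every intersection of a box of $E$ with a box of $G$. Each of the three sets is split into two parts, labelled $1$ and $2$. Boxes from different sets can meet only if they have the same label. If $b\in F$ meets $e\in E$ or $e'\in G$, then $e\preceq b$ or $b\preceq e'$ respectively for label $1$, and the reverse relations hold for label $2$.

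It follows that $e$ and $e'$ meet exactly when they meet a common $b\in F$. It also follows that every locked pair lies within $E\setminus F$ or within $G\setminus F$, and that these two sets are disjoint.

The class $\F$ is the smallest class of bijections that contains the symmetries and is closed under restriction, composition, inversion, finite exhaustion and factoring. Finite exhaustion admits a map when all its finite restrictions are in $\F$. Factoring admits a map $f$ from one Markov triple $(E,F,G)$ onto another when $f|_{E\cup F}$ and $f|_{F\cup G}$ are in $\F$.

\begin{proof}[Proof of Proposition \ref{P:F}]
Admissible maps include the symmetries, and are closed under restriction, composition and inversion. They are closed under finite exhaustion by compactness, since there are finitely many choices for each box.

Consider a factoring. Suppose that $b\in F$ meets boxes $e\in E$ and $e'\in G$ different from itself. Then $b$ lies strictly between them in the order, both before and after applying $f$. Since $R$ reverses the order, $f|_{E\cup F}$ and $f|_{F\cup G}$ agree on whether the component of $b$ is transposed. If there is no such pair, then $b$ is isolated in one of the two sets and imposes no constraint there. On each component of $E\cup F\cup G$, we may therefore assume that both restrictions are admissible shifts.

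Conditions (A1) and (A2) now follow from the two consequences of the definition noted above. For (A3), by symmetry let $u,v\in E$ be locked, and let $w\in G$ cross $u$ and miss $v$. The box $b\in F$ between $u$ and $w$ misses $v$, since otherwise $w$ would meet $v$. Also, $w$ lies on the same side of $v$ as $b$ does, before and after applying $f$. So (A3) is inherited from $f|_{E\cup F}$. This proves the first claim.

For the second claim, let $S$ consist of
\begin{gather*}
u=[0,9]\times[2,3],\qquad w=[1,4]\times[1,5],\qquad v=[2,4]\times[0,9],\\
p=[8,10]\times[3,9],\qquad p'=[4,8]\times[8,10].
\end{gather*}
This set is generic. We have $u\prec w\prec v$, and the locked pairs are $(u,p)$, $(p,p')$ and $(p',v)$. All other pairs are disjoint. Let $g$ move $w$ one unit to the right and fix the other four boxes. Then $g$ is admissible, and is not the restriction of a symmetry.

We claim that for every $f\in\F$, both $f$ and $f^{-1}$ act as a symmetry on each congruent copy of $S$ in their domains. This holds for symmetries, and is preserved by the first four operations. For factoring, it suffices to show that a copy of $S$ in a Markov triple lies within $E$ or within $G$. The locked chain $u,p,p',v$ does, say within $E$. If $w\in F\cup G$, then $u$ and $v$ have the same label as $w$. They would then lie both below or both above $w$ in the order, which is false. So $w\in E$. This proves the claim, and shows that $g\notin\F$.
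\end{proof}

\end{document}
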